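# Norm inflation for nonlinear wave equations from a single travelling wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forlano and Okamoto proved that $\partial_t^2u-\Delta u=\pm u^k$ exhibits norm inflation at every initial datum in every negative Sobolev space, on $\mathbb R^d$ and on $\mathbb T^d$. We give a one-page proof: add one travelling wave to the data, apply the contraction principle once, and differentiate $\int u\,dx$ twice. No power series or resonance analysis is needed. The same proof gives infinite loss of regularity, and a change of profile extends the theorem from $s<0$ to $s<\frac12-\frac1k$.

## 1. Introduction

Let $M=\mathbb R^d$ or $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with $d\ge1$, and let $k\ge2$ be an integer. We consider real or complex solutions of

$$
\Box u:=\partial_t^2u-\Delta u=\pm u^k, \tag{1}
$$

with either sign. Write $\mathcal H^s=H^s(M)\times H^{s-1}(M)$. Our aim is a simple proof of the following result.

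**Theorem A** (Forlano–Okamoto [6, Theorem 1.1]). *Let $s<0$, $(u_0,u_1)\in\mathcal H^s$ and $\varepsilon>0$. There are a solution $u$ of (1) and a time $T\in(0,\varepsilon)$ such that*

$$
\|(u,\partial_tu)(0)-(u_0,u_1)\|_{\mathcal H^s}<\varepsilon
\qquad\text{and}\qquad
\|u(T)\|_{H^s}>\varepsilon^{-1}.
$$

### Previous work

Christ, Colliander and Tao [5] proved norm inflation at the zero datum, for the nonlinearity $|u|^{k-1}u$, in several ranges of $s$. One of these is $\frac12-\frac2{k-1}<s<\frac12-\frac1k$. Xia [14] treated general data on $\mathbb T^3$ at positive supercritical regularity. Oh, Okamoto and Tzvetkov [12] proved Theorem A for $k=3$ and $d\ge2$.

The strongest result I know for $s<0$ is due to Bhimani and Haque [2]. They obtain *infinite loss of regularity*: $\|u(T)\|_{H^s}$ may be replaced by $\|u(T)\|_{H^\sigma}$ for any $\sigma\in\mathbb R$. They also simplify the argument of [6] by fixing the size of the frequency cubes.

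Both [6] and [2] follow the method developed in [1, 8, 10, 11]:

1. Expand the solution in an infinite series of Picard terms.
2. Bound every term and the size of its Fourier support, using trees or a combinatorial recursion.
3. Bound the first nonlinear term from below, by separating resonant from nonresonant interactions.
4. Choose the parameters so that this term dominates the series.

### What is new

We prove the following statement directly.

**Theorem 1.** *Let $s<0$ and $u_0,u_1\in C_c^\infty(M)$. There are a compact set $B\subset M$, a sequence of positive times $T\to0$, and a corresponding sequence of solutions $u\in C^\infty([0,T]\times M)$ of (1), supported in $[0,T]\times B$, such that*

$$
(u,\partial_tu)(0)\to(u_0,u_1)\ \text{ in }\mathcal H^s
\qquad\text{and}\qquad
\Big|\int_M u(T,x)\,dx\Big|\to\infty .
$$

*The solutions are real if $u_0$ and $u_1$ are real.*

**Theorem 1 implies Theorem A.** Pairing with a fixed test function equal to $1$ on $B$ gives, for every $\sigma\in\mathbb R$,

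$$
\Big|\int_M g\,dx\Big|\le C_{B,\sigma}\|g\|_{H^\sigma}
\qquad\text{if }\operatorname{supp}g\subset B. \tag{2}
$$

Approximate the datum of Theorem A to within $\varepsilon/2$ in $\mathcal H^s$ by a pair in $C_c^\infty(M)$. Then apply Theorem 1 and (2). Since $\sigma$ is arbitrary, this also gives infinite loss of regularity. ∎

Two choices make the proof short. First, [6] and [2] perturb only the initial position, which launches waves in two opposite directions. We perturb the velocity too, so that the perturbation $w$ is a rigid translate of one profile. Second, we estimate only $\int u\,dx$. Its acceleration is $\pm\int u^k\,dx$, and the main part of this, $\pm\int w^k\,dx$, is constant in time. The argument is the same for all $d$, $k$ and $s<0$, for both signs, and on both domains.

Section 2 contains the whole proof. The remaining sections are supplements. Section 3 shows that the same solutions work in other function spaces, and Section 4 reaches $s<\frac12-\frac1k$.

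The ingredients have precedents. The Wiener algebra is the solution space in [2, 6, 11]. Creating a zero Fourier mode to obtain loss of regularity is an idea of Carles, Dumas and Sparber [4]; see also [3]. The functional $\int u\,dx$ is classical in blow-up theory [7, 9]. For Schrödinger equations, the Picard series can also be avoided by comparison with an ODE, as in [13]. No result from these papers is used below.

## 2. Proof of Theorem 1

We use only the following textbook facts.

Write $g(x)=\int\hat g(\xi)e^{ix\cdot\xi}\,d\xi$, where $d\xi$ is counting measure on $\mathbb Z^d$ in the periodic case. The Wiener algebra $A$ is the Banach space with norm $\|g\|=\|\hat g\|_{L^1}$. It satisfies

$$
\sup|g|\le\|g\|,\qquad \|gh\|\le\|g\|\,\|h\|,
$$

and its norm is unchanged by translation and by multiplication by $e^{inx_1}$, $n\in\mathbb Z$.

For $t\ge0$, the symbol of $S(t)=\sin(t|\nabla|)/|\nabla|$ is bounded by $\min(t,|\xi|^{-1})$. So $S(t)$ has norm at most $t$ on $A$, and it gains one derivative. The operators $S(t)$ and $\cos(t|\nabla|)$ enlarge supports by a distance of at most $t$.

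Below, $N$ is a large integer, and the constants $c,C>0$ do not depend on $N$.

### Step 1. The travelling wave

Fix $\chi\in C_c^\infty(M)$ with $\chi\ge0$ and $\chi\not\equiv0$. Let

$$
f(\theta)=\cos\theta+\cos((k-1)\theta),\qquad R=\log N,
$$

and define $\phi$, $w$ and $T>0$ by

$$
\phi(x)=\chi(x)f(Nx_1),\qquad w(t,x)=R\,\phi(x-te_1),\qquad T^2R^k=R^{1/2}. \tag{3}
$$

Note that $T\to0$ as $N\to\infty$. We need three properties:

$$
\|w(t)\|+\|\Box w(t)\|\le CR, \tag{4}
$$

$$
\|(w,\partial_tw)(0)\|_{\mathcal H^s}\le2R\|\phi\|_{H^s}\to0, \tag{5}
$$

$$
\int_M\phi^k\,dx\ge c. \tag{6}
$$

For (4), let $\Delta'=\partial_2^2+\dots+\partial_d^2$, which is zero if $d=1$. Since $\partial_t^2w=\partial_1^2w$,

$$
\Box w=-R\,(\Delta'\chi)(x-te_1)\,f(N(x_1-t)).
$$

No derivative falls on $f$, so (4) follows from the invariances of the norm.

For (5), the inequality holds because $\partial_tw(0)=-R\,\partial_1\phi$. The function $\phi$ is a sum of four terms $\frac12e^{inx_1}\chi$ with $|n|\ge N$. Since $s<0$ and $|n|\le2\langle\xi+ne_1\rangle\langle\xi\rangle$, each term has $H^s$ norm at most $CN^s\|\chi\|_{H^{-s}}$. Finally, $N^s\log N\to0$.

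For (6), let $a$ be the constant Fourier coefficient of the trigonometric polynomial $f^k$. The coefficients of $f$ are nonnegative and $(e^{i\theta})^{k-1}e^{-i(k-1)\theta}=1$, so $a>0$. By the Riemann–Lebesgue lemma, $\int\phi^k\to a\int\chi^k>0$.

### Step 2. The solution stays close to the wave

We seek $u=w+v$, where $v$ has initial data $(u_0,u_1)$. By (5), the data of $u$ then converge as required. Equation (1) becomes $v=\Phi v$, where

$$
\Phi v(t)=\cos(t|\nabla|)u_0+S(t)u_1+\int_0^tS(t-\tau)\big[\pm(w+v)^k-\Box w\big](\tau)\,d\tau .
$$

Let $\|\cdot\|_T$ be the norm of $C([0,T];A)$. If $\|v\|_T,\|\tilde v\|_T\le R$, then (4) and (3) give

$$
\begin{aligned}
\|\Phi v\|_T&\le C+CT^2R^k\le CR^{1/2},\\
\|\Phi v-\Phi\tilde v\|_T&\le CT^2R^{k-1}\|v-\tilde v\|_T=CR^{-1/2}\|v-\tilde v\|_T .
\end{aligned} \tag{7}
$$

For large $N$, therefore, $\Phi$ is a contraction of the closed ball of radius $R$. Its fixed point satisfies

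$$
|v|\le CR^{1/2}\quad\text{on }[0,T]\times M. \tag{8}
$$

Let $B_t$ be the closed $t$-neighbourhood of the union of the supports of $u_0$, $u_1$ and $\chi$, and put $B=B_1$. The iterates $\Phi^n(0)$ are supported in $B_t$ at time $t$, and they are real if $u_0,u_1$ are real. Hence the same holds for $v$ and $u$.

The solution is smooth. Indeed, suppose that the spatial derivatives of $v$ up to order $j$ lie in $C([0,T];A)$. By Leibniz's rule, so do those of $\pm(w+v)^k-\Box w$. Since $S(t)$ gains a derivative, those of $v=\Phi v$ up to order $j+1$ do too. By induction $u$ is smooth in $x$ and solves (1) classically, and the equation gives smoothness in $t$.

### Step 3. The integral of the solution becomes large

Let $m(t)=\int_Mu(t,x)\,dx$. By (5) and (2), $m(0)$ and $m'(0)$ are bounded uniformly in $N$.

By (4) and (8), $|u^k-w^k|\le CR^{k-1/2}$, and this difference is supported in $B$. Integrating (1) over $M$ therefore gives, uniformly for $0\le t\le T$,

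$$
\pm m''(t)=\int_Mu^k\,dx=R^k\int_M\phi^k\,dx+O(R^{k-1/2}). \tag{9}
$$

Integrate twice in time and use $T^2R^k=R^{1/2}$:

$$
\pm m(T)=\tfrac12R^{1/2}\int_M\phi^k\,dx+O(1).
$$

By (6), $|m(T)|\to\infty$. This proves Theorem 1, and with it Theorem A. ∎

## 3. Other spaces and equations

Let $1\le p,q\le\infty$ and $Q=[-\frac12,\frac12)^d$. Choose $\rho\in C_c^\infty(\mathbb R^d)$ with $\sum_{j\in\mathbb Z^d}\rho(\cdot-j)=1$, and let $P_j$ be the Fourier multiplier with symbol $\rho(\xi-j)$. The Fourier-amalgam, modulation and Wiener amalgam norms are, respectively,

$$
\big\|\langle j\rangle^s\|\hat g\|_{L^p(j+Q)}\big\|_{\ell^q_j},\qquad
\big\|\langle j\rangle^s\|P_jg\|_{L^p}\big\|_{\ell^q_j},\qquad
\big\|\,\|\langle j\rangle^sP_jg\|_{\ell^q_j}\big\|_{L^p}.
$$

The first family includes the Fourier–Lebesgue norms, up to equivalence. Let $X_s$ be the closure of $C_c^\infty(M)$, or equivalently of the Schwartz class, in any one of these norms.

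**Corollary 2.** *For $s<0$ and $\sigma\in\mathbb R$, Theorem A holds with $X_s\times X_{s-1}$ in place of $\mathcal H^s$ and with $\|u(T)\|_{X_\sigma}$ in place of $\|u(T)\|_{H^s}$.*

*Proof.* By density, assume $u_0,u_1\in C_c^\infty(M)$, and take the solutions of Section 2. Since $X_\sigma$ embeds continuously in the distributions, (2) holds with $X_\sigma$ in place of $H^\sigma$. Thus $\|u(T)\|_{X_\sigma}\to\infty$.

Multiplication by $e^{inx_1}$ shifts the index $j$ by $ne_1$. As in the proof of (5), it follows that

$$
\|e^{inx_1}g\|_{X_r}\le C|n|^r\|g\|_{X_{-r}}\qquad(r<0,\ n\ne0).
$$

Apply this with $r\in\{s,s-1\}$ and $g\in\{\chi,\partial_1\chi\}$. We obtain $\|w(0)\|_{X_s}+\|\partial_tw(0)\|_{X_{s-1}}\le CRN^s\to0$. ∎

This recovers the second theorem of Forlano and Okamoto [6, Theorem 1.7], with pairs measured in $X_s\times X_{s-1}$ as in [6, Section 4]. For modulation and Wiener amalgam spaces on $\mathbb R^d$, Bhimani and Haque [2] treat $p=2$ and state that they expect the result for all $p$. Corollary 2 gives all $p$, at every datum in the closure of the Schwartz class.

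**Remark.** Three variants considered in [6] and [2] are also immediate.

- Integrating (9) once gives $|m'(T)|\to\infty$, so $\|\partial_tu(T)\|_{H^\sigma}\to\infty$ for every $\sigma$.
- Since $w$ is real, the proof applies unchanged to the nonlinearities $\pm u^j\bar u^{k-j}$, $0\le j\le k$.
- For the Klein–Gordon equation, add $-(w+v)$ to the bracket in $\Phi$. The bounds (7) still hold, and the extra term $O(R)$ in (9) is absorbed by the error.

## 4. Beyond negative regularity

**Theorem 3.** *Theorem 1 holds for every $s<\frac12-\frac1k$. Hence so does Theorem A, with infinite loss of regularity.*

The exponent $\frac12-\frac1k$, and the idea of reaching it with concentrated data, come from [5], which treats the zero datum. To my knowledge, the statement at every datum with infinite loss of regularity is new for $s\ge0$.

*Proof.* We may assume $0\le s<\frac12-\frac1k$. We replace the profile $f$ by a periodic train of spikes. The large parameter is now an integer $K$, and constants do not depend on $K$. The Fejér kernel

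$$
F_K(\theta)=\sum_{|n|<K}\Big(1-\frac{|n|}K\Big)e^{in\theta}
$$

has mean $1$ and satisfies $0\le F_K\le K$. Also $F_K\ge K/2$ for $|\theta|\le1/K$, because $\cos1>\frac12$. Keep the definitions (3), but with

$$
f=K^{\frac1k-1}F_K,\qquad R=\log K,\qquad N=\lceil R/T\rceil .
$$

Then $N\to\infty$, and $N$ is bounded by a power of $\log K$. Writing $[h]$ for the mean of a $2\pi$-periodic function $h$, we have

$$
f\ge0,\qquad [f^j]\le K^{\frac jk-1}\le1\quad(1\le j\le k),\qquad [f^k]\ge2^{-k}/\pi. \tag{10}
$$

For continuous $2\pi$-periodic $h\ge0$, $\alpha\in\mathbb R$ and large $N$, counting periods in $x_1$ gives

$$
\int_Bh(Nx_1-\alpha)\,dx\le C[h],\qquad \int_M\chi^k\,h(Nx_1)\,dx\ge c[h], \tag{11}
$$

with constants independent of $h$ and $\alpha$. We now check the three steps of Section 2.

*Step 1.* Property (6) follows from (10) and (11). Since $[(f')^2]\le K^2[f^2]$, the same estimates give

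$$
\|\phi\|_{L^2}\le CK^{\frac1k-\frac12},\qquad \|\phi\|_{H^1}\le C(NK)K^{\frac1k-\frac12}.
$$

By interpolation, $R\|\phi\|_{H^s}\le CRN^sK^{s+\frac1k-\frac12}\to0$. This is (5).

*Step 2.* Property (4) is no longer available, and we use the following estimate instead. If $h(\theta)=\sum_{|n|\le kK}h_ne^{in\theta}$ with all $|h_n|\le1$, then for $g\in A$ and $0\le t\le T$,

$$
\big\|S(t)\big(h(Nx_1)g\big)\big\|
\le\int|\hat g(\xi)|\sum_{|n|\le kK}\min\Big(T,\frac1{|\xi_1+nN|}\Big)\,d\xi
\le CT\|g\|. \tag{12}
$$

To see the last inequality, let $n_0$ be an integer nearest to $-\xi_1/N$. For $n\ne n_0$ we have $|\xi_1+nN|\ge N|n-n_0|/2$. The sum has $2kK+1$ terms, so it is at most $T+CN^{-1}\log K\le CT$.

Put $\chi_\tau=\chi(\cdot-\tau e_1)$. The bracket in the definition of $\Phi$ equals

$$
\pm\sum_{j=0}^k\binom kj f(Nx_1-N\tau)^j\,(R\chi_\tau)^j\,v^{k-j}
\;+\;f(Nx_1-N\tau)\,R\,\Delta'\chi_\tau .
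$$

By (10), each $h=f(\cdot-N\tau)^j$ with $0\le j\le k$ is admissible in (12). On the ball $\|v\|_T\le R$, the factors multiplying these polynomials have norm at most $CR^k$ in $A$, and they are Lipschitz in $v$ with constant at most $CR^{k-1}$. Applying (12) and integrating in $\tau$ gives (7). The rest of Step 2, including (8), is unchanged.

*Step 3.* By (8), (10) and (11),

$$
\int_M|u^k-w^k|\,dx\le C\sum_{j=0}^{k-1}R^{\frac{k-j}2}\int_Bw^j\,dx\le C\sum_{j=0}^{k-1}R^{\frac{k+j}2}\le CR^{k-\frac12}.
$$

So (9) holds, and the proof ends as before. ∎

For $d=1$ the result fails at the endpoint $s=\frac12-\frac1k$. There $H^s\subset L^k$ and $L^1\subset H^{s-1}$, so $\|u^k\|_{H^{s-1}}\le C\|u\|_{H^s}^k$. The energy inequality then bounds the solution in $\mathcal H^s$ on a time interval depending only on the $\mathcal H^s$ norm of its data. This rules out norm inflation, in agreement with the well-posedness noted in [5].

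## References

1. I. Bejenaru and T. Tao, *Sharp well-posedness and ill-posedness results for a quadratic non-linear Schrödinger equation*, J. Funct. Anal. 233 (2006), 228–259.
2. D. G. Bhimani and S. Haque, *Norm inflation with infinite loss of regularity at general initial data for nonlinear wave equations in Wiener amalgam and Fourier amalgam spaces*, arXiv:2106.13635.
3. R. Carles, *Norm inflation and loss of regularity in negative Sobolev spaces for KdV and KP*, arXiv:2605.23698.
4. R. Carles, E. Dumas and C. Sparber, *Geometric optics and instability for NLS and Davey–Stewartson models*, J. Eur. Math. Soc. 14 (2012), 1885–1921.
5. M. Christ, J. Colliander and T. Tao, *Ill-posedness for nonlinear Schrödinger and wave equations*, arXiv:math/0311048.
6. J. Forlano and M. Okamoto, *A remark on norm inflation for nonlinear wave equations*, arXiv:1909.03556.
7. R. T. Glassey, *Finite-time blow-up for solutions of nonlinear wave equations*, Math. Z. 177 (1981), 323–340.
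8. T. Iwabuchi and T. Ogawa, *Ill-posedness for the nonlinear Schrödinger equation with quadratic non-linearity in low dimensions*, Trans. Amer. Math. Soc. 367 (2015), 2613–2630.
9. T. Kato, *Blow-up of solutions of some nonlinear hyperbolic equations*, Comm. Pure Appl. Math. 33 (1980), 501–505.
10. N. Kishimoto, *A remark on norm inflation for nonlinear Schrödinger equations*, arXiv:1806.10066.
11. T. Oh, *A remark on norm inflation with general initial data for the cubic nonlinear Schrödinger equations in negative Sobolev spaces*, Funkcial. Ekvac. 60 (2017), 259–277.
12. T. Oh, M. Okamoto and N. Tzvetkov, *Uniqueness and non-uniqueness of the Gaussian free field evolution under the two-dimensional Wick ordered cubic wave equation*, arXiv:2206.00728.
13. S. Shen and Y. Wang, *Norm inflation for the cubic hyperbolic NLS on $\mathbb T^2$*, arXiv:2606.19309.
14. B. Xia, *Generic ill-posedness for wave equation of power type on 3D torus*, arXiv:1507.07179.
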